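# Maximal capacity extensions: the full optimality conditions and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jauregui proved that an extension of Bartnik data with maximal capacity is harmonic-static. We show that it also attains the prescribed mean curvature everywhere, and that it has a unique decaying potential, which is strictly negative. When the topology is unrestricted, every maximizer is the Green's function blow-up of a flat manifold. For convex data with $H\le 2\sqrt K$ we prove a converse, which gives non-round and non-static global maximizers for Jauregui's problem. The converse rests on an extension of the Shi–Tam inequality from $H>0$ to $H>-2\sqrt K$. We also answer Jauregui's questions on Euclidean exteriors and on horizons.

## 1. Introduction

### Setting

*Bartnik data* $(\Sigma,\gamma,H)$ consist of a closed connected orientable surface, a smooth metric $\gamma$ with Gauss curvature $K$, and a smooth function $H\ge0$.

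An *extension* is a smooth complete connected orientable 3-manifold $(M,g)$ with boundary $(\Sigma,\gamma)$ and one end, which is asymptotically flat (AF). This means that $g-\delta=O_2(r^{-\tau})$ for some $\tau\in(\frac12,1)$, and $R_g\in L^1$. The extension is *admissible* if $R_g\ge0$ and $H_g\le H$. Here $H_g$ is the mean curvature of $\Sigma$ for the normal $\nu$ pointing into $M$.

Let $v$ be the harmonic function with $v|_\Sigma=1$ and $v\to0$ at infinity, and put $f=-\partial_\nu v>0$ on $\Sigma$. The capacity $c$ is given by
$$4\pi c=E=\int_M|dv|^2=\int_\Sigma f .$$
One has $v=c/r+O_2(r^{-1-\tau})$ [MMT, Lemma A.2].

Jauregui [J] defines $\mathcal C(\Sigma,\gamma,H)$ as the supremum of $c$ over admissible extensions diffeomorphic to the exterior of a surface in $\mathbb R^3$. We write $\mathcal C^*\ge\mathcal C$ for the supremum over all admissible extensions.

Let $L$ be the linearized scalar curvature operator. The *harmonic-static equation* is
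$$L^*u:=\nabla^2u-(\Delta u)g-u\,\mathrm{Ric}=S,\qquad S:=-dv\otimes dv+\tfrac12|dv|^2g. \tag{1}$$

A *fill-in* is a smooth compact connected orientable $(\Omega,b)$ with $R_b\ge0$ and boundary $(\Sigma,\gamma)$. Its outward mean curvature is $H_\Omega$, and $G_p\sim1/\mathrm{dist}(\cdot,p)$ is its Dirichlet Green's function. Put
$$M(\Omega,p,c)=\big(\Omega\setminus\{p\},\,(1+cG_p)^4b\big).$$
If $K>0$, then $\Omega_0\subset\mathbb R^3$ denotes the convex body bounded by the Weyl embedding of $\gamma$, and $H_0$ its mean curvature.

### Previous results

* The main theorem of [J] (Theorem 16) says that a maximizer for $\mathcal C$ admits some solution $u$ of (1). It gives no sign or asymptotics for $u$. It is also shown in [J] that $R_g=0$, and that $H_g=H$ at one point at least. The only maximizers found there are rotationally symmetric Schwarzschild exteriors.
* The inequality of Bray and Miao [BM], sharpened by Miao [M2], gives
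$$\mathcal C\le B:=\sqrt{\tfrac{|\Sigma|}{16\pi}}\Big(1+\sqrt{\tfrac1{16\pi}\textstyle\int_\Sigma H^2}\Big).$$
* Mantoulidis, Miao and Tam [MMT] proved $16\pi c\le\int(H_g+H_0)$ for $K>0$, with conformally flat equality case. They assume $H_g<4f$. This is a condition on the unknown extension, and admissibility guarantees it only when $H=0$.
* Shi and Tam [ST1] proved $\int H_\Omega\le\int H_0$ when $K>0$ and $H_\Omega>0$. In [ST2] they allow some negative mean curvature, in an amount depending on the interior geometry. In [ST3] they record the case of somewhere negative $H_\Omega$ as open.
* Bär [B1] and Frenck–Hanke–Hirsch [FHH] proved bounds $\int H_\Omega\le C(\gamma,\eta)$ for fill-ins with $H_\Omega\ge-\eta$, without the sharp constant. Some lower bound on $H_\Omega$ is needed in general [B2].

### New results

**Theorem A.** *Let $(M,g)$ be a maximizer for $\mathcal C$ or for $\mathcal C^*$.*

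1. *$R_g=0$, and $H_g=H$ on all of $\Sigma$.*
2. *Equation (1) has exactly one solution $u$ tending to $0$ at infinity. It is strictly negative on $M$, including $\Sigma$, and*
$$u=-\frac{c^2}{8r^2}+O_2(r^{-2-\tau}).$$
3. *If $(M,g)$ is a maximizer for $\mathcal C^*$, then $u=-v^2/8$, and $(M,g)=M(\Omega,p,c)$ for a flat fill-in $\Omega$.*

Parts 1 and 2 also hold, with the same proof, in the weighted Hölder classes $\mathcal M^{k,\alpha}_{-\tau}$ used in [J].

**Theorem B.** *For all Bartnik data,*
$$16\pi\,\mathcal C^*=\int_\Sigma H+\sup\Big\{\int_\Sigma H_\Omega:\ \Omega\text{ a fill-in with }H_\Omega>-H\Big\}.$$
*In particular $\mathcal C^*<\infty$.*

This removes the topological restriction from the finiteness result, as asked in [J, Remark 4].

**Theorem C.** *Let $\Omega$ be a fill-in with $K>0$ and $H_\Omega>-2\sqrt K$. Then $\int H_\Omega\le\int H_0$, with equality only if $\Omega$ is isometric to $\Omega_0$.*

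**Theorem D (converse).** *Suppose $K>0$ and $0\le H\le2\sqrt K$. Then*
$$\mathcal C\le\mathcal C^*=\frac1{16\pi}\int_\Sigma(H+H_0).$$
*For an admissible extension the following are equivalent:*

* *(a) it is a maximizer for $\mathcal C^*$;*
* *(b) $H_g=H$, and $u=-v^2/8$ solves (1);*
* *(c) it is $M(\Omega_0,p,c)$ for some $p$, and $H+H_0=4c|\nabla G_p|$.*

*When these hold, the extension is the unique maximizer for both $\mathcal C$ and $\mathcal C^*$. Every smooth $\Omega_0$ sufficiently $C^3$-close to a ball occurs in (c) for some such $H$, and some of these maximizers are not static.*

**Theorem E.** *If $\Sigma$ is a sphere, then $\mathcal C=B$ if and only if $\gamma$ is round and $H$ is constant.*

Theorem E does not assume that a maximizer exists, so it does not follow from the rigidity statement in [BM]. It gives $\mathcal C(\Sigma,\gamma,0)<\sqrt{|\Sigma|/16\pi}$ for every non-round sphere, which answers [J, Question 22] negatively. Corollary 2.1 answers the question in [J, §7.3] on Euclidean exteriors.

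We do not settle the existence of maximizers for $\mathcal C$ for general data, nor the outward-minimizing conjecture [J, Conjecture 21].

### Conformal changes

We use the following facts without comment.

* $R_{\phi^4g}=\phi^{-5}(R_g\phi-8\Delta\phi)$.
* If $\phi|_\Sigma=1$, then $H_{\phi^4g}=H_g+4\partial_\nu\phi$.
* If $\phi>0$ and $w$ are $g$-harmonic, then $w/\phi$ is $\phi^4g$-harmonic.

When a conformal factor tends to a constant other than $1$, we dilate the coordinates at infinity.

## 2. Proof of Theorem A, parts 1 and 2

The Lagrange multiplier argument of [J] keeps $R_g$ and $H_g$ fixed. We instead use both constraints as inequalities.

We have $R_g=0$ by [J, Proposition 12]: otherwise a small conformal bump supported in $\{R_g>0\}$ increases the capacity. Let $Z=\{H_g=H\}\subset\Sigma$.

**Step 1: variations.** Let $h$ be a symmetric 2-tensor and $F\ge0$ a function, both smooth and compactly supported in the interior. Let $\alpha\in\mathbb R$. For small $t$, solve
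$$R_{g+th}\phi_t-8\Delta_{g+th}\phi_t=tF,\qquad\phi_t|_\Sigma=1,\qquad\phi_t\to1+\alpha t.$$
The Dirichlet Laplacian is an isomorphism on weighted Hölder spaces [J, Proposition 9]. So $\phi_t>0$ exists and depends smoothly on $t$.

For $t\ge0$, the metric $g_t=\phi_t^4(g+th)$ is an extension with nonnegative scalar curvature. The derivative $\psi=\dot\phi_0$ satisfies
$$8\Delta\psi=Lh-F,\qquad\psi|_\Sigma=0,\qquad\psi\to\alpha.$$
Since $v$ minimizes the Dirichlet energy, its own variation does not contribute to that of $E$. Hence
$$\dot H=4\partial_\nu\psi,\qquad\dot E=\int_M\langle S,h+4\psi g\rangle=\int_M\langle S,h\rangle+2\int_M\psi|dv|^2 .$$
For $h=0$ and $F=0$ we have $\psi=\alpha(1-v)$, so
$$\dot H=4\alpha f,\qquad \dot E=\alpha E. \tag{2}$$

If $\dot H<0$ on $Z$, then $g_t$ is admissible for small $t>0$, by compactness of $\Sigma$. Maximality then gives $\dot E\le0$. In particular, (2) shows that $Z\ne\emptyset$.

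**Step 2: the multiplier.** The pairs $(\dot H|_Z,\dot E)$ form a convex cone in $C(Z)\times\mathbb R$. This cone misses the open cone $\{(\eta,e):\eta<0,\ e>0\}$.

By Hahn–Banach there are $\lambda\ge0$ and a finite measure $\mu\ge0$ on $Z$, not both zero, with $\lambda\dot E\le\int\dot H\,d\mu$ for all variations. Using (2) with both signs of $\alpha$ gives $\lambda E=4\int f\,d\mu$. Hence $\lambda>0$, and we normalize so that
$$\dot E\le\int\dot H\,d\mu. \tag{3}$$

Let $\mathcal G$ be the decaying Dirichlet Green's function of $M$, with $\Delta\mathcal G(x,\cdot)=-\delta_x$. Define
$$P(x)=\int\partial_{\nu_y}\mathcal G(x,y)\,d\mu(y),\qquad N=\tfrac18(v^2-v+4P).$$
The Poisson integral $P$ is harmonic in the interior, integrable near $\Sigma$, and $O(1/r)$.

Suppose $\psi$ vanishes on $\Sigma$ and at infinity, and $\Delta\psi$ has compact support. Green's formula gives
$$\int\partial_\nu\psi\,d\mu=-\int_MP\Delta\psi,\qquad 2\int_M\psi|dv|^2=\int_M(v^2-v)\Delta\psi. \tag{4}$$
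So for $\alpha=0$, inequality (3) reads
$$\int_M\langle S,h\rangle+\int_MN\,(Lh-F)\le0 .$$
Since $h$ and $F\ge0$ are arbitrary, $N\ge0$ and $u=-N$ solves (1) in the interior. As $\Delta N=\frac14|dv|^2$, the equation is
$$\nabla^2N=N\,\mathrm{Ric}+dv\otimes dv-\tfrac14|dv|^2g. \tag{5}$$

This is a linear first-order system for $(N,\partial N)$, with coefficients continuous up to $\Sigma$. Gronwall's inequality along curves transverse to $\Sigma$ bounds $(N,\partial N)$. Then (5) shows that $N$ is $C^2$ up to $\Sigma$.

Integrating by parts in the first identity of (4) now gives $\mu=P\,dA=2N\,dA$. In particular, $N=0$ on $\Sigma\setminus Z$.

**Step 3: the boundary.** Suppose $N(x)=0$ with $x\in\Sigma$. Since $N\ge0$, both $\Delta_\Sigma N$ and $\partial_\nu N$ are nonnegative at $x$. The tangential trace of (5) at $x$ is
$$\Delta_\Sigma N+H_g\,\partial_\nu N=-\tfrac12f^2<0 .$$
Hence $H_g(x)<0\le H(x)$, so $x\notin Z$.

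Thus $\Sigma\setminus Z=\{N=0\}\cap\Sigma$, and this set is both open and closed. Since $\Sigma$ is connected and $Z\neq\emptyset$, it is empty. So $H_g=H$ and $N>0$ on $\Sigma$.

**Step 4: the interior.** Suppose $N$ vanishes at an interior point. Then $dN=0$ there too. Take coordinates centred at this point with $g_{ij}(0)=\delta_{ij}$.

By strong unique continuation, $dv=dY+o(|x|^{k-1})$ for a nonzero homogeneous harmonic polynomial $Y$ of degree $k\ge1$. (For Hölder metrics this expansion is due to Bers [Be].)

There is a unit vector $e$ with $Y(e)=0$ and $dY(e)\ne0$. This is clear for $k=1$. For $k\ge2$, apply Hopf's lemma to a ball in $\{Y>0\}$ that touches $\{Y=0\}$.

Along the geodesic with initial velocity $e$, equation (5) gives
$$N''=O(1)\,N-\big(\tfrac14|dY(e)|^2+o(1)\big)t^{2k-2},\qquad N(0)=N'(0)=0.$$
So $N<0$ for small $t>0$, a contradiction.

**Step 5: asymptotics and uniqueness.** Gradient estimates for $P$ and $v$ give $N=O_1(r^{-1})$. In the AF chart, (5) becomes
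$$\partial^2N=\partial^2\Big(\frac{c^2}{8r^2}\Big)+O(r^{-4-\tau})+O\big(r^{-2-\tau}|N|+r^{-1-\tau}|\partial N|\big).$$
Integrate twice along rays from infinity, and iterate. This gives successively $N=O_1(r^{-1-\tau})$, then $N=O_1(r^{-2})$, and finally $N=c^2/(8r^2)+O_2(r^{-2-\tau})$.

The difference $V$ of two decaying solutions is harmonic, hence $O_1(r^{-1})$, and satisfies $\nabla^2V=V\,\mathrm{Ric}$. Put $m(\rho)=\sup_{r\ge\rho}(r|V|+r^2|\partial V|)$. The same integration gives $m(\rho)\le C\rho^{-\tau}m(\rho)$. So $V$ vanishes near infinity, and hence everywhere. ∎

**Corollary 2.1.** *Let $D\subset\mathbb R^3$ be a smooth bounded domain with connected boundary and $H\ge0$. Its Euclidean exterior is a maximizer for $\mathcal C$ if and only if $D$ is a ball.*

*Proof.* Balls are covered by [J, Proposition 8]. Conversely, in a flat maximizer the tensor $T=dv\otimes dv-\frac14|dv|^2g$ is a Hessian, by (5). So $\nabla T$ is totally symmetric. Let $A$ be the second fundamental form of $\Sigma$. For tangential indices $i,j$,
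$$v_\nu^2A_{ij}=\nabla_iT_{\nu j}=\nabla_\nu T_{ij}=-\tfrac12v_\nu v_{\nu\nu}\gamma_{ij}.$$
Thus $\Sigma$ is umbilic, and hence a round sphere. ∎

## 3. Arbitrary topology

For a manifold with finitely many AF ends, define admissibility as before. Define the capacity by requiring $v\to0$ in every end.

**Lemma 3.1 (merging ends).** *Let $(M,g)$ be admissible, with finitely many AF ends and capacity $c$. Then there are admissible one-ended extensions with capacities $c_j$ such that $\liminf c_j\ge c$. Near infinity they have the form $\phi^4\delta$, with $\phi$ Euclidean harmonic and $\phi\to1$.*

*Proof.* Replacing $g$ by $(1-\epsilon+\epsilon v)^4g$ multiplies $c$ by $1-\epsilon$ and lowers $H_g$ by $4\epsilon f$. So we may assume $H_g<H$.

For large $\rho$, use a cutoff on $\rho\le r\le2\rho$ to make each end Euclidean for $r\ge2\rho$, and truncate it at $r=3\rho$. From one copy of $\mathbb R^3$ remove a ball of radius $3\rho$ for each end, with centres at least $10\rho$ apart. Glue in the truncated manifold, respecting orientations. Call the result $(M_\rho,g_\rho)$.

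Outside a fixed compact core, $M_\rho$ is uniformly bi-Lipschitz to $\mathbb R^3$ minus finitely many well-separated balls of fixed radius. Functions extend across these balls with controlled Dirichlet energy. Together with the Poincaré inequality near the core, this gives $\|\chi\|_6\le C\|d\chi\|_2$ for compactly supported $\chi$, with $C$ independent of $\rho$.

We have $R_{g_\rho}\ge-V$ for a smooth function $0\le V\le C\rho^{-2-\tau}$ supported in the annuli $\rho/2\le r\le3\rho$. Since $\tau>\frac12$, $V\to0$ in $L^{3/2}$ and in $L^{6/5}$.

By Lax–Milgram there is a solution of $8\Delta\phi+V\phi=0$ with $\phi=1$ on $\Sigma$ and at infinity, and $\|d\phi\|_2\to0$. Testing with $(\phi-1)_-$ shows that $\phi\ge1$. As $\phi$ is harmonic near $\Sigma$, we have $\partial_\nu\phi\to0$ uniformly. So $\phi^4g_\rho$ is admissible for large $\rho$, and its capacity is at least that of $g_\rho$.

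Finally, take any sequence $\rho\to\infty$ along which the capacities of $g_\rho$ are bounded. Their potentials are bounded in $L^6$. A subsequence converges locally smoothly to a harmonic function in $L^6(M)$ equal to $1$ on $\Sigma$, which must be $v$. Fatou's lemma finishes the proof. ∎

Let $(\Omega,b)$ be a fill-in, and let $U=1+\sum c_iG_{p_i}$ with $c_i>0$. Inversion in normal coordinates shows that $g=U^4b$ has an AF end at each $p_i$. Its scalar curvature $U^{-4}R_b$ is nonnegative and $O(r^{-4})$. Moreover
$$v=1/U,\qquad c=\sum c_i,\qquad H_g=4\sum c_i|\nabla G_{p_i}|-H_\Omega. \tag{6}$$

**Proof of Theorem B.** For the upper bound we use the conformal compactification of [MMT]. By Lemma 3.1 it suffices to consider $g=\phi^4\delta$ near infinity. There $v\phi$ is Euclidean harmonic, so the Kelvin transform extends $v^4g$ smoothly to the one-point compactification $\Omega$. This is a fill-in with
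$$H_\Omega=4f-H_g\ge4f-H>-H.$$
Integrating gives $16\pi c\le\int(H+H_\Omega)$.

For the lower bound, let $\Omega$ be a fill-in with $H+H_\Omega>0$. The sums $\sum c_i|\nabla G_{p_i}|$ with $c_i>0$ are dense in the nonnegative cone of $C(\Sigma)$. Otherwise Hahn–Banach would give a signed measure that is not nonnegative but has nonnegative Poisson integral. This is impossible, since a measure is the weak boundary limit of its Poisson integral.

So we can approximate $(H+H_\Omega)/4$ uniformly from below by such sums. By (6), the corresponding metrics are admissible, and $16\pi c\to\int(H+H_\Omega)$. Now apply Lemma 3.1.

Orientable 3-manifolds are spin. So [B1, Theorem 1] bounds $\int H_\Omega$ in terms of $\gamma$ and $\max H$, which gives finiteness. ∎

**Lemma 3.2.** *If $u=-v^2/8$ solves (1) on an extension $(M,g)$, then $(M,g)=M(\Omega,p,c)$ for a flat fill-in $\Omega$.*

*Proof.* Since $v$ is harmonic,
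$$v^2\,\mathrm{Ric}_{v^4g}=v^2\mathrm{Ric}_g-2v\nabla^2v+6\,dv\otimes dv-2|dv|^2g=8\big(L^*(-v^2/8)-S\big).$$
So $b=v^4g$ is flat.

In inverted coordinates, $b$ is uniformly equivalent to the Euclidean metric on a punctured ball. Its completion therefore adds one point $p$. The punctured ball is simply connected, so it has a developing map $\Psi$ into $\mathbb R^3$. This map extends continuously to $p$, and we may take $\Psi(p)=0$.

Shortest paths to $p$ are mapped to segments, so $|\Psi(x)|=\mathrm{dist}(x,p)$ near $p$. Thus $\Psi$ is a proper local isometry between small punctured metric balls. It is a covering of a simply connected space, and hence an isometry. So $b$ extends smoothly across $p$.

Finally, $1/v$ is positive, $b$-harmonic and equal to $1$ on $\Sigma$. Bôcher's theorem gives $1/v=1+cG_p$. ∎

**Proof of Theorem A, part 3.** We enlarge the cone of variations in Section 2 by opening new ends. Choose finitely many interior points $x_j$ and numbers $\beta_j\ge0$. Replace $g_t$ by
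$$\Big(1+t\sum\beta_j\,\mathcal G_{g_t}(x_j,\cdot)\Big)^4g_t.$$
This adds $4\sum\beta_j\partial_\nu\mathcal G(x_j,\cdot)$ to $\dot H$. The new potential is the old one divided by the bracket, so $\dot E$ increases by
$$\sum\beta_j\int_\Sigma\partial_\nu\mathcal G(x_j,\cdot)=\sum\beta_jv(x_j).$$

By Lemma 3.1, $\dot H<0$ on $Z$ still implies $\dot E\le0$. So $\mu$ can be chosen to satisfy (3) on the larger cone, and all of Section 2 applies to it. The new variations give $v\le4P$.

Hence $8N-v^2=4P-v$ is harmonic, nonnegative and $O(r^{-2})$. If it were not identically zero, the maximum principle would bound it below by $\epsilon v$ near infinity, contradicting this decay. So $N=v^2/8$, and Lemma 3.2 applies. ∎

## 4. Proof of Theorem C

We use two results from [ST1, Theorems 1 and 2.1, Lemma 4.2].

* Theorem C holds when $H_\Omega>0$.
* Let $\Sigma'\subset\mathbb R^3$ be strictly convex and let $q>0$ be a smooth function on it. Then the exterior of $\Sigma'$ carries a scalar-flat AF metric with the same boundary metric, boundary mean curvature $q$, and mass $m$ satisfying $8\pi m\le\int_{\Sigma'}(H_0-q)$.

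The new ingredient is a variant of the Bartnik–Shi–Tam quasi-spherical flow that allows the mean curvature to change sign.

**Step 1: the flow.** Let $\Sigma_t$ be the outer parallel surfaces of $\partial\Omega_0$. Write $\gamma_t$, $H_0$, $K$ for their metrics and curvatures. Put
$$\kappa=2\sqrt K,\qquad a=H_0+\kappa\ge2\kappa.$$
Then $\partial_t\,dA=H_0\,dA$, and
$$\partial_tH_0=-H_0^2+\tfrac12\kappa^2,\qquad\partial_t\kappa=-\tfrac12H_0\kappa,\qquad\partial_ta+H_0a=\tfrac12a\kappa. \tag{7}$$
Solve
$$a\,\partial_tn=n^2\Delta_{\gamma_t}n+\tfrac12a\kappa\,n(1-n),\qquad n(0)=\frac{a}{H_\Omega+\kappa}>0. \tag{8}$$

The maximum principle keeps $n$ between $\min(1,\min n(0))$ and $\max(1,\max n(0))$. So (8) is uniformly parabolic on bounded time intervals. By the Krylov–Safonov and Schauder estimates it has a smooth solution for all $t\ge0$.

Since $\kappa/2\ge1/(t+C)$, comparison with $y'=y(1-y)/(t+C)$, $y\ge1$, gives a time $T>0$ with $n(T)<2$.

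Put $q=a/n-\kappa$. Then $q(0)=H_\Omega$ and $q(T)>0$. By (7) and (8),
$$(\partial_t+H_0)(a/n)=-\Delta n+\tfrac12a\kappa.$$
Since $q-H_0=a/n-a$, this gives $(\partial_t+H_0)(q-H_0)=-\Delta n$. So $\int_{\Sigma_t}(H_0-q)$ is constant in $t$.

Let $X$ be the union of three pieces:

* the fill-in $\Omega$;
* the collar $[0,T]\times\Sigma$, with metric $n^2dt^2+\gamma_t$;
* the Shi–Tam exterior of $(\Sigma_T,q(T))$.

The mass of $X$ satisfies
$$8\pi m\le\int_\Sigma(H_0-H_\Omega). \tag{9}$$

**Step 2: a nonnegative quadratic form.** On the collar, define $W=\frac\kappa2(n^{-1}-1)\,\mathbf n$, where $\mathbf n=n^{-1}\partial_t$. Set $W=0$ elsewhere. The slices have mean curvature $H_0/n$, and
$$H_0/n+2\langle W,\mathbf n\rangle=q. \tag{10}$$
On the collar we have
$$R=\frac{\kappa^2(n^2-1)}{2n^2}+\frac{2H_0\,\partial_tn}{n^3}-\frac{2\Delta n}n,\qquad 4\operatorname{div}W=\frac{\kappa H_0(1-n)}{n^2}-\frac{2\kappa\,\partial_tn}{n^3}.$$
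Therefore
$$R-4\operatorname{div}W-2|W|^2=\frac2{n^3}\Big(a\,\partial_tn-n^2\Delta n-\tfrac12a\kappa\,n(1-n)\Big)=0. \tag{11}$$

At the corners $\Sigma_0$ and $\Sigma_T$, let $H_-$ and $H_+$ be the mean curvatures from inside and outside, for the normal pointing towards infinity. Define
$$Q(\phi)=\int_X\big(8|d\phi|^2+R\phi^2\big)+2\int_{\Sigma_0\cup\Sigma_T}(H_--H_+)\phi^2 .$$
Insert (11) and integrate by parts on the collar. By (10), the boundary terms cancel the corner terms exactly. Thus
$$Q(\phi)=2\int_X|2\nabla\phi-\phi W|^2+\int_\Omega R\phi^2\ge0. \tag{12}$$

Let $\mathcal D$ be the completion of the compactly supported Lipschitz functions in the norm $\|d\phi\|_2$. On $\mathcal D$, the form $Q$ is a compact perturbation of $8\|d\phi\|_2^2$.

If $\phi\in\mathcal D$ and $Q(\phi)=0$, then $2\nabla\phi=\phi W$. So $\phi$ vanishes on the exterior piece, and hence everywhere. Therefore $Q$ is coercive on $\mathcal D$, and it has a unique minimizer on $1+\mathcal D$.

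**Step 3: the mass bound.** We claim that
$$16\pi m\ge\min_{1+\mathcal D}Q. \tag{13}$$
This is a version with corners of McCormick's conformal proof [Mc] of the vector-field positive mass theorem of Mantegazza and Oronzio [MO].

First suppose the metric is smooth and $Q$ is coercive. The minimizer $\phi$ equals $|\phi|$ by uniqueness, and it solves $8\Delta\phi=R\phi$. So it is positive. Write $\phi=1+A_1/r+o(1/r)$. Then $Q(\phi)=-32\pi A_1$. The scalar-flat conformal metric has mass $m+2A_1$, which is nonnegative by the positive mass theorem [SY]. This proves (13) in the smooth case.

Near a corner, write the metric as $ds^2+\sigma_s$, using Fermi coordinates on both sides. Replace $\sigma_s$ by $\sigma_{\epsilon\theta(s/\epsilon)}$. Here $\theta$ is smooth and nondecreasing, vanishes near $0$, and is the identity outside $[-\frac12,\frac12]$. The new metric is smooth and $O(\epsilon)$-close to the old one. Its slices have uniformly bounded Gauss curvature $K_s$ and second fundamental form $A_s$.

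For both metrics, on each smooth piece,
$$R\,dV=(2K_s+H_s^2-|A_s|^2)\,dV-2\,\partial_s(H_s\,dA_s)\,ds .$$
Multiply by $\phi^2$ and integrate the last term by parts over $|s|<\epsilon$. This absorbs the corner term of $Q$, and the boundary terms at $s=\pm\epsilon$ agree for the two metrics.

Let $Q_\epsilon$ be the form of the smoothed metric, and $O$ a fixed bounded neighbourhood of the corners. By the Hölder and Sobolev inequalities,
$$|Q_\epsilon(\phi)-Q(\phi)|\le C\int_{|s|<\epsilon}\big(\epsilon|d\phi|^2+|\phi||d\phi|+\phi^2\big)\le C\epsilon^{1/3}\|\phi\|^2_{H^1(O)} .$$
So the forms $Q_\epsilon$ are uniformly coercive for small $\epsilon$, and their minima converge to that of $Q$. The mass is unchanged, and (13) follows.

Together, (9), (12) and (13) prove the inequality.

**Step 4: equality.** If equality holds, the minimizer satisfies $2\nabla\phi=\phi W$ and equals $1$ on the exterior piece. On the collar it is then a positive function of $t$ alone, with $4\phi'=\kappa(1-n)\phi$.

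So $\kappa(1-n)$ is constant on each slice. Thus $H_\Omega-H_0=a(1-n)/n$ has a single sign on $\Sigma_0$. Its integral is zero, so $H_\Omega=H_0>0$, and Shi–Tam rigidity applies. ∎

## 5. Proof of Theorem D

Every fill-in in Theorem B satisfies $H_\Omega>-H\ge-2\sqrt K$, and $\Omega_0$ is one of them. So Theorems B and C give the formula for $\mathcal C^*$.

**(a)⇒(b).** This is Theorem A.

**(b)⇒(c).** By Lemma 3.2 and (6), the extension is $M(\Omega,p,c)$ with $\Omega$ flat and
$$H_\Omega=4c|\nabla G_p|-H>-2\sqrt K.$$
The second fundamental form of $\partial\Omega$ satisfies the Euclidean Gauss–Codazzi equations. By Bonnet's theorem and Cohn-Vossen rigidity, $H_\Omega=\pm H_0$. Since $H_0\ge2\sqrt K$, the sign is $+$. Then $\Omega=\Omega_0$ by Theorem C.

**(c)⇒(a).** Integrating $H+H_0=4c|\nabla G_p|$ gives $c=\mathcal C^*$.

**Uniqueness.** The manifold $\Omega_0\setminus\{p\}$ is diffeomorphic to the exterior of a ball. So (c) implies $\mathcal C=\mathcal C^*$, and every maximizer for either problem is of type (c). The data determine $c$. They also determine $p$, which is the barycentre of the harmonic measure $\frac1{4\pi}|\nabla G_p|\,dA$.

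**Examples.** Let $\Omega_0$ be $C^3$-close to the unit ball, and take $p=0$ and $c=\frac34$. By Schauder estimates, $H:=3|\nabla G_0|-H_0$ is close to $1$, while $2\sqrt K$ is close to $2$. So the hypotheses and (c) hold.

For a non-static example, take small $\epsilon\ne0$ and
$$U=\frac14+\frac3{4|x|}+\epsilon(x_1^2-x_2^2),\qquad g=U^4\delta.$$
Let $\Omega_0$ be the closure of the bounded component of $\{U>1\}$. Then $U=1+\frac34G_0$.

At $(0,0,\frac12)$ the Ricci tensor is diagonal, and $\mathrm{Ric}_{11}-\mathrm{Ric}_{22}=-8\epsilon/U\neq0$. The entry $\mathrm{Ric}_{33}$ differs from both, because $\epsilon=0$ gives a Schwarzschild metric of nonzero mass. So the Ricci eigenvalues $\lambda_1,\lambda_2,\lambda_3$ are distinct on an open set.

Suppose $L^*V=0$, that is, $\nabla^2V=V\,\mathrm{Ric}$. Since $g$ is conformally flat and scalar-flat, $\mathrm{Ric}$ is a Codazzi tensor. Commuting derivatives in an eigenframe gives the familiar integrability condition
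$$(\lambda_j-\lambda_k)V_i=0\qquad\text{for distinct }i,j,k.$$
On the open set we get $dV=0$, and then $V\,\mathrm{Ric}=0$, so $V=0$. As $V$ is harmonic, $V\equiv0$. Thus $g$ is not static. ∎

## 6. Proof of Theorem E

If $\gamma$ is round and $H$ is constant, then $\mathcal C=B$ by [J, Proposition 8]. For the converse, we attach a thin collar to the boundary of almost maximal extensions and estimate the new capacity from both sides.

Miao [M2, Theorem 3.1] proved that
$$4\pi+\int H_gf\ge3\int f^2$$
on every orientable AF manifold with $R\ge0$, connected boundary and $H_2(M,\partial M)=0$. This covers the exterior of a sphere. Following [M2], apply it to $(\lambda+(1-\lambda)v)^4g$ with $\lambda>0$. This metric has boundary flux $\lambda f$ and mean curvature $H_g+4(\lambda-1)f$. We obtain
$$(4-\lambda)\int f^2-\int H_gf\le4\pi/\lambda. \tag{14}$$

**Step 1: the fluxes converge.** Scale so that $|\Sigma|=4\pi$. Write $\langle\cdot\rangle$ for the average over $\Sigma$, and $\|\cdot\|$ for the corresponding $L^2$ norm. Then $B=(2+\|H\|)/4$.

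For an admissible extension, (14) with $\lambda=1/\|f\|$ gives
$$4\|f\|^2-\langle Hf\rangle\le2\|f\|.$$
In particular $c=\langle f\rangle\le\|f\|\le B$.

Suppose admissible extensions $M_i$ have $c_i\to B$. Then $f_i\to B$ in $L^2$. In the limit, the displayed inequality gives $\|H\|\le\langle H\rangle$. So $H$ is constant and $4B=2+H$.

**Step 2: an upper bound for nearby data.** Consider any manifold to which (14) applies, with boundary $\Sigma'$, mean curvature $H'=H+k$, flux $B+e$ and capacity $c'$. Take $\lambda=1/B\le2$. The integrand on the left of (14) is
$$B(1-k)+(4B-k)e+(4-1/B)e^2\ \ge\ B(1-k+4e)-k^2/8 .$$
Hence
$$16\pi c'\le4\pi+\int_{\Sigma'}(1+H')+\frac14\int_{\Sigma'}(H'-H)^2. \tag{15}$$

**Step 3: the collar.** Fix a smooth function $n>0$ on $\Sigma$ and a number $\eta>0$. On $[-\epsilon,0]\times\Sigma$ take the metric $n^2dt^2+e^{2w}\gamma$, where
$$w=\tfrac12n\big(Ht+\tfrac12\beta t^2\big),\qquad\beta=-\Delta_\gamma n+n\big(K-\tfrac34H^2-\eta\big).$$
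The slices are umbilic, with mean curvature $H+\beta t$. At $t=0$,
$$R=2K-\tfrac32H^2-2(\beta+\Delta n)/n=2\eta.$$
So $R>0$ on the collar for small $\epsilon$, independently of $i$.

Glue the collar to $M_i$ along $t=0$, and let $c_i'$ be the capacity of the new boundary $\{t=-\epsilon\}$.

At the corner we have $H\ge H_{g_i}$. Miao's smoothing [M1, Proposition 3.1] gives uniformly convergent metrics that are changed only in shrinking neighbourhoods of the corner, with scalar curvature uniformly bounded below. We remove the negative part by a conformal factor $\phi\ge1$, exactly as in Lemma 3.1. This does not decrease the capacity, and it changes the boundary mean curvature by $o(1)$.

So (15) holds for the glued manifold. Expanding in $\epsilon$ gives
$$16\pi c_i'\le16\pi B-\epsilon\int_\Sigma n\big(K+H+\tfrac14H^2-\eta\big)+O(\epsilon^2), \tag{16}$$
with an error independent of $i$.

**Step 4: a lower bound.** We use Thomson's principle. Let $\chi$ be any test function for $c_i'$, equal to $1$ at $t=-\epsilon$. Put
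$$I_i=\int_{-\epsilon}^0\int_\Sigma f_i^2\,n\,e^{-2w}\,dA_\gamma\,dt.$$
By Green's formula and Cauchy–Schwarz,
$$E_i=\int_{M_i}\langle d\chi,dv_i\rangle-\int_{-\epsilon}^0\int_\Sigma f_i\,\partial_t\chi\,dA_\gamma\,dt\le\|d\chi\|_{L^2}\,(E_i+I_i)^{1/2}.$$
Thus $4\pi c_i'\ge E_i^2/(E_i+I_i)\ge E_i-I_i$.

Since $f_i\to B$ in $L^2$ and $4B^2=1+H+\frac14H^2$,
$$\liminf_i16\pi c_i'\ge16\pi B-\epsilon\int_\Sigma n\big(1+H+\tfrac14H^2\big)+O(\epsilon^2). \tag{17}$$

Compare (16) with (17) and let $\epsilon\to0$. This gives $\int n(K-1-\eta)\le0$ for all $n>0$ and $\eta>0$, so $K\le1$. By Gauss–Bonnet, $\int K=4\pi=|\Sigma|$. Hence $K\equiv1$. ∎

For a non-round metric with $K>0$, Theorems D and E together with Minkowski's inequality give
$$\mathcal C(\Sigma,\gamma,0)<\sqrt{|\Sigma|/16\pi}<\mathcal C^*(\Sigma,\gamma,0).$$
So the topological restriction in [J] changes the value of the problem.
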